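# Peripheral Poisson boundaries of arbitrary contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhat, Kar and Talwar proved that the closed span of the peripheral eigenvectors of a normal unital completely positive map on a von Neumann algebra is a C\*-algebra under a new product. We prove the same conclusion for every Schwarz map, without normality, unitality or complete positivity. For an arbitrary linear contraction we prove that this space is a JB\*-triple. The results hold for a semigroup of maps precisely when the semigroup is left reversible. We also show that, without normality, the fixed space need not be the range of any contractive projection. The proof therefore replaces the usual averaging by a transfinite martingale convergence theorem.

## 1. Introduction

For a linear contraction $T$ on a Banach space, put
$$\mathcal P(T)=\overline{\operatorname{span}}\{x: Tx=\lambda x\text{ for some }|\lambda|=1\},$$
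with closure in norm.

### Previous results

Let $T$ be a normal unital completely positive (UCP) map on a von Neumann algebra. Bhat, Kar and Talwar [BKT] used its minimal dilation to make $\mathcal P(T)$ a C\*-algebra, the *peripheral Poisson boundary*. For eigenvectors $x,y$ with unimodular eigenvalues $\lambda,\mu$, the product is the strong limit
$$x\circ y=\lim_n(\lambda\mu)^{-n}T^n(xy).\tag{1}$$

Bhat and Dias [BD1] extended this to normal completely positive contractions and to one-parameter semigroups of such maps. They also gave counterexamples on C\*-algebras. Both papers note that no proof of (1) avoiding dilation theory was known to them. The sequel [BD2] continues the theory for normal completely positive maps.

Weaker hypotheses have been treated in several related settings.

- Amato, Facchi and Konderak [AFK] obtain the C\*-structure for Schwarz maps in finite dimensions.
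- Arveson and Størmer [AS] extend Arveson's asymptotic lift [Ar] to normal unital positive maps.
- Ueda [Ue] treats fixed points of normal unital 2-positive maps. He also presents Prunaru's dilation-free proof of (1) for fixed points of normal UCP maps.
- Glück [G1, G2] shows, without order continuity, that fixed spaces of positive contractions on suitable Banach lattices are lattice subspaces. This covers fixed points of Markov operators on commutative von Neumann algebras.

### New results

A monoid $S$ is *left reversible* if $sS\cap tS\neq\emptyset$ for all $s,t\in S$. Commutative monoids, left amenable monoids and all groups are left reversible. A *representation* $T=(T_s)$ satisfies $T_1=I$ and $T_{st}=T_sT_t$. No continuity in $s$ is assumed.

A *block* is a finite-dimensional subspace that every $T_s$ maps isometrically onto itself. Let $\mathcal P(T)$ be the closed span of the blocks. Commuting isometries of a finite-dimensional complex space are simultaneously diagonalizable. So for commutative $S$, this is the closed span of the joint peripheral eigenvectors, in agreement with [BKT, BD1].

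A linear map $R$ is *Schwarz* if $R(x)^*R(x)\le R(x^*x)$ for all $x$. We regard the zero algebra as unital.

**Theorem A.** *Let $T$ be a representation of a left reversible monoid by linear contractions on a von Neumann algebra $M$, for example the powers of a single contraction. The maps need not be normal. Give $\mathcal P=\mathcal P(T)$ the norm of $M$.*

*(a) $\mathcal P$ is a JB\*-triple under a unique triple product $[\cdot,\cdot,\cdot]$. It is linearly isometric to a norm-closed space of Hilbert space operators that is stable under $x\mapsto xx^*x$.*

*(b) If the $T_s$ are positive, $\mathcal P$ is a unital JB\*-algebra with the involution of $M$.*

*(c) If the $T_s$ are Schwarz, $\mathcal P$ is a unital C\*-algebra under a product $\circ$, with the involution of $M$. If they are completely positive, its matrix norms are those inherited from $M$.*

*(d) If the $T_s$ are completely contractive, $\mathcal P$ is completely isometric to a ternary ring of operators (TRO).*

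*(e) Each $\pi(s)=T_s|_{\mathcal P}$ is an automorphism of these structures.*

*(f) Direct $S$ by declaring $s\le t$ when $t\in sS$. If the $T_s$ are normal, then*
$$[x,y,z]=\text{w}^*\text{-}\lim_s T_s\{\pi(s)^{-1}x,\pi(s)^{-1}y,\pi(s)^{-1}z\},$$
*where $\{x,y,z\}=\frac12(xy^*z+zy^*x)$. If they are normal and Schwarz, then $x\circ y$ is the strong limit of $T_s\big((\pi(s)^{-1}x)(\pi(s)^{-1}y)\big)$.*

*The first sentence of (a) holds more generally when $M$ is any JB\*-triple that is a dual Banach space.*

By (f), our product agrees with that of [BKT, BD1] in their setting. In particular, (1) is proved without dilation theory.

For a single normal map, averaging gives a contractive projection onto the fixed space, and the classical projection theorems apply to it. The main difficulty is the non-normal case. Part (i) of the next theorem shows that such a projection may then not exist. Parts (ii) and (iii) show that the hypotheses on $M$ and $S$ cannot be dropped.

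**Theorem B.**

*(i) There is a UCP map $\tau$ on $B(\ell^2)$ such that neither its fixed space nor $\mathcal P(\tau)$ is the range of a contractive projection on $B(\ell^2)$. In particular, its Poisson boundary is a non-injective C\*-algebra.*

*(ii) Every infinite-dimensional separable unital C\*-algebra admits a UCP map $\tau$ such that $\mathcal P(\tau)$ is not isometric to any JB\*-triple.*

*(iii) Every monoid that is not left reversible has a representation $T$ by normal UCP maps on a commutative von Neumann algebra such that $\mathcal P(T)$ is not isometric to any JB\*-triple.*

## 2. Quoted facts

A *JB\*-triple* is a complex Banach space with a continuous triple product $\{x,y,z\}$ having the following properties.

- The product is symmetric and linear in $x,z$, conjugate linear in $y$, and satisfies the Jordan triple identity.
- Each operator $z\mapsto\{x,x,z\}$ is hermitian with nonnegative spectrum.
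- The *cube* $x^{[3]}=\{x,x,x\}$ has norm $\|x\|^3$.

C\*-algebras are examples, with the product displayed in Theorem A(f). A *JBW\*-triple* is a JB\*-triple that is a dual Banach space.

Every product $\{x,y,z\}$ is a linear combination of cubes of elements of $\operatorname{span}\{x,y,z\}$. Indeed, $2\{x,y,z\}$ is the coefficient of $\bar\zeta\eta$ in the trigonometric polynomial $(x+\zeta y+\eta z)^{[3]}$, where $|\zeta|=|\eta|=1$.

We use the following published results.

**(F1)** Closed subtriples and $\ell^\infty$-sums of JB\*-triples are JB\*-triples [K1]. The bidual of a JB\*-triple $X$ is a JB\*-triple containing $X$ as a subtriple [Di].

**(F2)** A surjective linear isometry between JB\*-triples preserves the triple product [K1]. Thus the norm determines the product.

**(F3)** The range of a contractive projection $Q$ on a JB\*-triple is a JB\*-triple under $Q\{x,y,z\}$ [K2, St]. If the ambient space is a C\*-algebra, the range is linearly isometric to a norm-closed space of operators stable under $x\mapsto xx^*x$ [FR].

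**(F4)** The range of a completely contractive projection $Q$ on a C\*-algebra, with the product $Q(xy^*z)$, is completely isometrically isomorphic to a TRO [Y; BL, §4.4]. A TRO is a norm-closed space of operators stable under $(x,y,z)\mapsto xy^*z$.

**(F5)** If an element $e$ of a JB\*-triple satisfies $\{e,e,x\}=x$ for all $x$, then the triple is a JB\*-algebra with unit $e$, product $\{x,e,y\}$ and involution $\{e,x,e\}$ [BKU].

## 3. A martingale theorem for contractions

For a Schwarz map fixing $a$, the iterates of $a^*a$ increase. The following lemma replaces this monotonicity when there is no order.

**Lemma 1.** *Let $X_0,X_1,\dots$ be JB\*-triples and $R_n:X_n\to X_{n-1}$ linear contractions. Let $a_n\in X_n$ be a bounded sequence with $R_na_n=a_{n-1}$. Then the sequence $R_1\cdots R_n(a_n^{[3]})$ is weakly Cauchy in $X_0$.*

*Proof.* Let $X$ be the $\ell^\infty$-sum of the $X_n^{**}$, and put
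$$L=\{z\in X:R_n^{**}z_n=z_{n-1}\text{ for all }n\ge1\}.$$
For a free ultrafilter $\mathcal U$ on $\mathbb N$, define
$$(P_{\mathcal U}z)_m=\text{w}^*\text{-}\lim_{n\to\mathcal U}R_{m+1}^{**}\cdots R_n^{**}z_n .$$
This is a contraction on $X$ that fixes $L$ pointwise. Its range lies in $L$, because each $R_m^{**}$ is weak\* continuous. So it is a contractive projection onto $L$.

By (F3), $P_{\mathcal U}\{\cdot,\cdot,\cdot\}$ makes the Banach space $L$ a JB\*-triple. By (F2), this product does not depend on $\mathcal U$.

Apply this to the cube of $(a_n)\in L$ and take coordinate $0$. For each $\varphi\in X_0^*$, the bounded scalar sequence $\varphi(R_1\cdots R_n(a_n^{[3]}))$ has the same limit along every free ultrafilter. Hence it converges. ∎

Now let $M$ be a JBW\*-triple with predual $M_*$. Limits in $M$ are weak\* limits unless stated otherwise. Fix $a\in M$ with $\|a\|\le1$.

**Definition.** A finite or infinite sequence $(v_1,v_2,\dots)$ in $M$ is an *$a$-chain* if there are JB\*-triples $X_i$, linear contractions $R_i:X_i\to X_{i-1}$, and elements $a_i$ of the closed unit ball of $X_i$, such that
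$$X_0=M,\qquad a_0=a,\qquad R_ia_i=a_{i-1},\qquad v_i=R_1\cdots R_i(a_i^{[3]}).$$
The empty sequence is also an $a$-chain.

Allowing arbitrary $X_i$ makes this class stable both under weak\* limits and under contractions that are not weak\* continuous.

**Lemma 2.**

1. *If $(v_1,\dots,v_n)$ is an $a$-chain, so is $(a^{[3]},v_1,\dots,v_n)$.*
2. *If $(v_i)$ is an $a$-chain and $R:M\to M$ is a linear contraction fixing $a$, then $(Rv_i)$ is an $a$-chain.*
3. *A coordinatewise weak\* limit of a net of $a$-chains of the same length, finite or infinite, is an $a$-chain.*
4. *If every finite initial segment of an infinite sequence is an $a$-chain, then the sequence converges weak\*.*

*Proof.* For (1), insert the identity map of $M$ at the start. For (2), replace $R_1$ by $RR_1$.

For (3), let the $k$-th chain have data $X_i^k,R_i^k,a_i^k$. Choose an ultrafilter $\mathcal U$ containing the tails of the net. For $i\ge1$, let $X_i$ be the $\ell^\infty$-sum over $k$ of the $X_i^k$, and let $a_i=(a_i^k)_k$. Define
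$$R_1\big((z_k)_k\big)=\lim_{k\to\mathcal U}R_1^kz_k,\qquad R_i=\bigoplus_kR_i^k\quad(i\ge2).$$
These data exhibit the limit as an $a$-chain.

For (4), extend each initial segment to an infinite chain by repeating its last term, using identity maps. By (3), the whole sequence is an $a$-chain. It is bounded, and it is weakly Cauchy by Lemma 1. So it converges weak\*. ∎

We will also use an elementary criterion.

**(N)** *A bounded net in $M$ converges weak\* if it converges weak\* along every nondecreasing sequence of indices.*

Indeed, if $(v_i)$ does not converge, then $\varphi(v_i)$ is not Cauchy for some $\varphi\in M_*$. So there is $\varepsilon>0$ such that every $i$ admits $j\ge i$ with $|\varphi(v_j-v_i)|\ge\varepsilon$. Iterating this choice gives a nondecreasing sequence of indices along which the net diverges.

## 4. Transfinite iteration

Let $T$ be a contractive representation of a left reversible monoid $S$ on the JBW\*-triple $M$. Put
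$$F=\{x\in M:T_sx=x\text{ for all }s\}.$$

Left reversibility says that the preorder on $S$ is directed. It also shows that, for fixed $s$, the order-preserving map $u\mapsto su$ has cofinal range. Thus for every convergent net $f$ on $S$,
$$\lim_uf(su)=\lim_uf(u).\tag{2}$$

Choose a regular uncountable cardinal $\kappa$ larger than $|S|$, $|M|$ and $|M_*|$. Choose an ultrafilter $\mathcal V$ on $S$ containing every set $sS$. For each nonzero limit ordinal $\lambda<\kappa$, choose an ultrafilter $\mathcal V_\lambda$ on $\lambda$ containing its tails. Using pointwise weak\* limits, define
$$\Psi_0=I,\qquad \Psi_{\alpha+1}=\lim_{u\to\mathcal V}T_u\Psi_\alpha,\qquad \Psi_\lambda=\lim_{\beta\to\mathcal V_\lambda}\Psi_\beta.\tag{3}$$
Each $\Psi_\alpha$ is a linear contraction fixing $F$ pointwise. On a von Neumann algebra, it is positive or completely contractive whenever all the $T_s$ are.

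**Proposition 3.** *For all sufficiently large $\alpha<\kappa$, we have $\Psi_\alpha\{x,y,z\}\in F$ for all $x,y,z\in F$. If the $T_s$ are weak\* continuous, this holds for all $\alpha\ge1$, and $\Psi_\alpha\{x,y,z\}=\lim_sT_s\{x,y,z\}$.*

*Proof.* By polarization it suffices to treat cubes. Fix $a\in F$ with $\|a\|\le1$, and put $w_\alpha=\Psi_\alpha(a^{[3]})$.

For $k\ge1$, order $I_k=\kappa\times\{0,\dots,k\}$ lexicographically. For a word $\mathbf s=(s_1,\dots,s_k)\in S^k$, put
$$z^{\mathbf s}(\alpha,j)=T_{s_1\cdots s_j}w_\alpha,$$
so that $z^{\mathbf s}(\alpha,0)=w_\alpha$. We prove the following statement by transfinite induction.

> $H(\alpha)$: For every $k$, every $\mathbf s\in S^k$, and all $i_1\le\dots\le i_n\le(\alpha,k)$ in $I_k$, the tuple $(z^{\mathbf s}(i_1),\dots,z^{\mathbf s}(i_n))$ is an $a$-chain.

Assume $H(\beta)$ for all $\beta<\alpha$.

*The earlier ultrafilter limits are true limits.* Every nondecreasing sequence in $S$ has the form $u_j=s_1\cdots s_j$. So $H(\beta)$, Lemma 2(4) and (N) give
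$$\lim_uT_uw_\beta=w_{\beta+1}\qquad(\beta<\alpha).\tag{4}$$
The same argument, applied to the indices $(\beta,0)$, gives
$$\lim_{\beta\uparrow\lambda}w_\beta=w_\lambda\qquad(\lambda\le\alpha\text{ a nonzero limit ordinal}).\tag{5}$$

*A shift identity.* Let $i^+$ denote the successor of $i$ in $I_k$, and write $\mathbf s(u)=(s_2,\dots,s_k,u)$. Whenever $i^+\le(\alpha,k)$, we have
$$z^{\mathbf s}(i^+)=\lim_uT_{s_1}z^{\mathbf s(u)}(i).\tag{6}$$
To check this, let $i=(\beta,j)$. If $j<k$, the expression under the limit equals $T_{s_1\cdots s_{j+1}}w_\beta$ for every $u$. If $j=k$, then $\beta<\alpha$ and the expression is $T_{s_1\cdots s_ku}w_\beta$. This tends to $w_{\beta+1}$ by (2) and (4). No weak\* continuity of $T_{s_1}$ is used.

*The induction step.* Fix $k$. For $j=0,\dots,k$ in turn, we prove the chain property for all words in $S^k$ and all nondecreasing tuples of indices at most $(\alpha,j)$. At each stage it is already known for all words and all tuples of indices strictly below $(\alpha,j)$. There are three cases.

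1. Suppose all indices in the tuple are successors in $I_k$. Their predecessors form a nondecreasing tuple strictly below $(\alpha,j)$. This gives an $a$-chain for each word $\mathbf s(u)$. Apply Lemma 2(2) with $R=T_{s_1}$, and then (6) and Lemma 2(3).

2. Suppose no index equals $(0,0)$. Each index that is not a successor has the form $(\lambda,0)$, with $\lambda\le\alpha$ a nonzero limit ordinal. Replace all its occurrences by $(\beta_\lambda+1,0)$, where $\beta_\lambda<\lambda$. When the finitely many $\beta_\lambda$ are large enough, the new tuple is nondecreasing, and case 1 applies. Let each $\beta_\lambda\uparrow\lambda$, and use (5) and Lemma 2(3).

3. In general, delete the initial occurrences of $(0,0)$ and apply case 2. Then restore them using Lemma 2(1).

This proves $H(\alpha)$ for all $\alpha<\kappa$.

*Stabilization.* For $s\in S$, $\varphi\in M_*$ and $m\ge1$, consider the set
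$$\{\alpha<\kappa:\ |\varphi(T_sw_\alpha-w_\alpha)|\ge1/m\}.$$
Suppose it contains an infinite sequence $\alpha_1<\alpha_2<\cdots$. Then the sequence
$$w_{\alpha_1},\ T_sw_{\alpha_1},\ w_{\alpha_2},\ T_sw_{\alpha_2},\ \dots$$
diverges. But its initial segments are $a$-chains, by $H$ with $k=1$. This contradicts Lemma 2(4), so the set is finite.

The union of these sets over all $a,s,\varphi,m$ has cardinality less than $\kappa$, so it is bounded in $\kappa$. For every $\alpha$ beyond a bound, $\Psi_\alpha(a^{[3]})\in F$ for all $a$.

If the $T_s$ are weak\* continuous, (2) and (4) give $T_sw_1=\lim_uT_{su}w_0=w_1$. Hence $w_\alpha=w_1=\lim_uT_u(a^{[3]})\in F$ for all $\alpha\ge1$. ∎

For positive maps we also need a monotone version, in the style of the Knaster–Tarski theorem; compare [G1, G2].

**Lemma 4.** *Let $M$ be a von Neumann algebra and let the $T_s$ be positive. For all sufficiently large $\alpha<\kappa$, every self-adjoint $h$ with $T_sh\ge h$ for all $s$ satisfies*
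$$h\le\Psi_\alpha h\in F.$$
*If the $T_s$ are normal, then $T_sh\uparrow\Psi_\alpha h\in F$ for every $\alpha\ge1$.*

*Proof.* Put $h_\alpha=\Psi_\alpha h$. We show inductively that $(h_\alpha)$ is nondecreasing and that $T_sh_\alpha\ge h_\alpha$ for all $s$.

If this holds at $\alpha$, then $T_{uv}h_\alpha\ge T_uh_\alpha$. Hence $T_uh_\alpha\uparrow h_{\alpha+1}$. By positivity and (2),
$$T_sh_{\alpha+1}\ge\sup_uT_{su}h_\alpha=h_{\alpha+1}.$$
At a limit ordinal, $h_\lambda=\sup_{\beta<\lambda}h_\beta$. Since $T_sh_\lambda\ge T_sh_\beta\ge h_\beta$ for all $\beta<\lambda$, we get $T_sh_\lambda\ge h_\lambda$.

Since $\kappa>|M|$, some $\alpha$ satisfies $h_{\alpha+1}=h_\alpha$. The inequalities $h_\alpha\le T_sh_\alpha\le h_{\alpha+1}$ then give $h_\alpha\in F$, and the iteration is constant from there on. Regularity of $\kappa$ gives one bound for all $h$. In the normal case, $h_1\in F$ by (2). ∎

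## 5. The fixed space

Fix $\alpha\ge1$ large enough for Proposition 3 and, when it applies, Lemma 4. Write $\Psi=\Psi_\alpha$.

If the $T_s$ are complete contractions on a von Neumann algebra, their amplifications to $M_n(M)$ have fixed space $M_n(F)$. The corresponding iterates (3) are the amplifications $\Psi_\alpha^{(n)}$. In this case we take $\alpha$ large enough for every $n$ as well.

**Proposition 5.** *The space $F$ is a JB\*-triple under $[x,y,z]=\Psi\{x,y,z\}$. If $M$ is a von Neumann algebra, statements (a)–(d) of Theorem A hold for $F$. The unit is $\Psi(1)$, the C\*-product is $\Psi(xy)$, and the TRO product is $\Psi(xy^*z)$.*

*Proof.* **(a)** Let $Q$ be a point-weak\* cluster point of the Cesàro means of $\Psi^{**}$ on $M^{**}$. Since $\Psi^{**}$ is weak\* continuous, $Q$ is a contractive projection onto its fixed space, and $Q\Psi^{**}=Q$. The range of $Q$ contains $F$.

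For $x,y,z\in F$, Proposition 3 gives
$$Q\{x,y,z\}=Q\Psi\{x,y,z\}=\Psi\{x,y,z\}\in F.$$
So $F$ is a closed subtriple of $Q(M^{**})$. Now apply (F1)–(F3).

**(b)** Here $F$ is self-adjoint and $\Psi$ is positive. Apply the Cauchy–Schwarz inequality to $\omega\circ\Psi$, for states $\omega$. It gives
$$d\ge0,\ \Psi(d)=0\quad\Longrightarrow\quad\Psi(dy)=\Psi(yd)=0\quad(y\in M).\tag{7}$$
Lemma 4 with $h=-1$ shows that $e=\Psi(1)\in F$. Taking $d=1-e$ in (7), we obtain
$$\Psi(ey)=\Psi(y)=\Psi(ye)\qquad(y\in M).\tag{8}$$
Thus $[e,e,x]=x$ and $[e,x,e]=x^*$ for $x\in F$. Apply (F5).

**(c)** We adapt the argument of Choi–Effros [CE] and Hamana [Ha]. For $x\in F$, the Schwarz inequality gives $T_s(x^*x)\ge x^*x$. By Lemma 4,
$$\Psi(x^*x)\in F,\qquad d_x:=\Psi(x^*x)-x^*x\ge0,\qquad\Psi(d_x)=0.$$
By polarization, $x\circ y:=\Psi(xy)$ lies in $F$ for all $x,y\in F$. Moreover, $x\circ y-xy$ is a linear combination of elements $d_v$ with $v\in F$. So (7) yields
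$$(x\circ y)\circ z=\Psi(xyz)=x\circ(y\circ z).$$

Clearly $(x\circ y)^*=y^*\circ x^*$ and $\|x\circ y\|\le\|x\|\|y\|$. Since $x^*\circ x\ge x^*x$, we have $\|x^*\circ x\|=\|x\|^2$. By (8), $e$ is a unit. Thus $F$ is a unital C\*-algebra.

If the $T_s$ are completely positive contractions, all their amplifications are Schwarz. Hence $M_n(F)$, with the norm of $M_n(M)$, is a C\*-algebra under $\Psi^{(n)}(XY)$. This is the matrix product induced by $\circ$, which proves the claim about matrix norms.

**(d)** In $M_2(M)$ we have
$$2\{x\otimes e_{11},\,y\otimes e_{11},\,z\otimes e_{12}\}=xy^*z\otimes e_{12}.$$
So Proposition 3 for $M_2(M)$ gives $\Psi(xy^*z)\in F$ for $x,y,z\in F$. The projection $Q$ is now completely contractive, and $Q(xy^*z)=\Psi(xy^*z)$ as in (a). Thus $F$ is a closed sub-TRO of the TRO provided by (F4). ∎

## 6. Proof of Theorem A

We embed $\mathcal P$ in the fixed space of another representation. This is a variant of Arveson's asymptotic lift [Ar].

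**Step 1: a compact group.** Let $G$ be the closure of $\{(T_s|_V)_V:s\in S\}$ in the product of the isometry groups of all blocks $V$. A closed submonoid of a compact group is a subgroup, so $G$ is a compact group.

Suppose $(T_{s_i}|_V)_V\to g$. Then $T_{s_i}x$ converges in norm for $x$ in the span of the blocks, and hence for all $x\in\mathcal P$. The limit, written $gx$, depends only on $g$ and $x$. This defines a strongly continuous representation of $G$ on $\mathcal P$ by contractions. Since $G$ is a group, these contractions are surjective isometries.

We identify $G$ with its image, so that $\pi(S)$ is dense in $G$. It also follows that finite sums of blocks are blocks. This step does not use left reversibility.

**Step 2: the lift.** Let $\widetilde M=\ell^\infty(G,M)$ be the space of all bounded functions from $G$ to $M$. Define
$$(\widetilde T_sf)(g)=T_s\big(f(\pi(s)^{-1}g)\big).$$
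This is a contractive representation of $S$. It inherits from $T$ each hypothesis appearing in Theorem A. Its fixed space is
$$N=\{f\in\widetilde M: f(\pi(s)g)=T_sf(g)\text{ for all }s,g\}.$$
Proposition 5 gives $N$ the required structures.

The right translations $(\rho_hf)(g)=f(gh)$ are weak\* continuous automorphisms of $\widetilde M$ that commute with all the $\widetilde T_s$. By induction, they commute with all the corresponding iterates (3). So they preserve $N$ and every operation defined in Proposition 5.

Define $J:\mathcal P\to N$ by $(Jx)(g)=gx$. This is an isometry, and $\rho_hJx=J(hx)$. It preserves adjoints if the $T_s$ are positive. It is a complete isometry if they are completely contractive, because then each $g$ is completely contractive and $(Jx)(1)=x$.

**Step 3: a criterion for lying in $J(\mathcal P)$.** Let $W\subseteq N$ be a finite-dimensional $\rho$-invariant subspace on which $h\mapsto\rho_h$ is continuous. We claim that $W\subseteq J(\mathcal P)$.

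Each $f\in W$ is norm continuous, since $f(h)=(\rho_hf)(1)$. By density of $\pi(S)$,
$$\|f\|=\sup_s\|f(\pi(s))\|=\sup_s\|T_sf(1)\|=\|f(1)\|.$$
So evaluation at $1$ is isometric on $W$. It intertwines $\rho_{\pi(s)}$ with $T_s$, so its image is a block. The continuous functions $f$ and $J(f(1))$ agree on $\pi(S)$, and hence everywhere. This proves the claim.

**Step 4: closure under the operations.** Let $V$ be a block. For $x,y,z\in V$,
$$\rho_h[Jx,Jy,Jz]=[J(hx),J(hy),J(hz)].$$
Thus the span of $[JV,JV,JV]$ satisfies the hypotheses of Step 3, and lies in $J(\mathcal P)$. The blocks are directed by inclusion and have dense union in $\mathcal P$. Hence $J(\mathcal P)$ is a closed subtriple of $N$.

The same argument applies to the C\*-product and the TRO product. In the positive case the unit of $N$ is fixed by $\rho$, so it lies in $J(\mathcal P)$ by Step 3.

Transporting these structures through $J$ proves (a)–(d), including the statement for JBW\*-triples. Uniqueness in (a) is (F2). The identity $\rho_{\pi(s)}J=J\pi(s)$ proves (e).

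**Step 5: the limit formulas.** Suppose the $T_s$ are normal. The last assertion of Proposition 3, applied to $\widetilde T$ and evaluated at $1\in G$, is the first formula in (f).

If the maps are also Schwarz, apply Lemma 4 to $(Jx)^*(Jx)$ and evaluate at $1$. This gives
$$T_s\big((\pi(s)^{-1}x)^*(\pi(s)^{-1}x)\big)\ \uparrow\ x^*\circ x.$$
Bounded increasing nets converge strongly, so polarization gives the second formula. ∎

**Remark.** The iteration (3) can be arbitrarily long. For an ordinal $\gamma>0$, define a UCP map $\tau$ on $\ell^\infty(\{p,q\}\sqcup\gamma)$ as follows. It keeps the values at $p$ and $q$, and
$$\tau f(0)=\tfrac12(f(p)+f(q)),\qquad\tau f(\beta+1)=f(\beta),\qquad\tau f(\lambda)=\lim_{\beta\to\mathcal V_\lambda}f(\beta).$$
The element $x=1_{\{p\}}-1_{\{q\}}$ is fixed. By induction, $\Psi_\alpha(x^2)$ is the indicator of $\{p,q\}\cup\{\beta<\gamma:\beta<\omega\cdot\alpha\}$. It reaches $x\circ x=1$ only when $\omega\cdot\alpha\ge\gamma$. In particular, (1) fails for this map when $\gamma>\omega$.

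## 7. Proof of Theorem B

### (i) A boundary with no contractive projection

Let $Z=\{0,1\}^{\mathbb N}$. Let $\Gamma$ be the countable group generated by the involutions of $Z$ that exchange two disjoint cylinder sets by replacing prefixes.

For $n\ge1$, the cylinders
$$[1],\ [01],\ \dots,\ [0^n1],\ [0^{n+1}]$$
partition $Z$. Let $\gamma_n\in\Gamma$ permute them cyclically in this order, by replacing prefixes. Then $\gamma_n$ converges pointwise to the Borel map $b$ given by
$$b(z)=0z\quad(z\ne0^\infty),\qquad b(0^\infty)=10^\infty.$$
We have
$$b^{-1}\{0^\infty\}=\emptyset,\qquad b^{-1}[1]=\{0^\infty\},\qquad b^{-1}[0^{k+1}1]=[0^k1].$$
A $b$-invariant measure therefore vanishes on $\{0^\infty\}$ and on every $[0^k1]$. These sets cover $Z$, so $b$ has no invariant probability measure.

On $\ell^2(\Gamma)$ define unitaries $U_n\delta_g=\delta_{g\gamma_n}$ and $L_k\delta_g=\delta_{kg}$. For a free ultrafilter $\mathcal U$ on $\mathbb N$, put
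$$\tau(x)=\lim_{n\to\mathcal U}U_n^*xU_n .$$
This map is UCP, and its fixed space $F$ contains every $L_k$.

Suppose $P$ is a contractive projection of $B(\ell^2(\Gamma))$ onto $F$. It is unital, hence positive. Let $u=L_k$, where $k$ is an involution. For self-adjoint $x$ and real $t$, Kadison's inequality gives
$$P((u+tx)^2)\ge(u+tPx)^2.$$
Equality holds at $t=0$, so the terms linear in $t$ agree:
$$P(ux+xu)=uP(x)+P(x)u.$$
By linearity this holds for all $x$. Applying it twice gives $P(uxu)=uP(x)u$. Since involutions generate $\Gamma$,
$$P(L_k^*xL_k)=L_k^*P(x)L_k\qquad(k\in\Gamma).$$

Fix $z_0\in Z$. For $f\in C(Z)$ let $D_f\delta_g=f(gz_0)\delta_g$, so that $L_k^*D_fL_k=D_{f\circ k}$. Define a probability measure $\nu$ on $Z$ by
$$\int f\,d\nu=\langle P(D_f)\delta_1,\delta_1\rangle .$$
Then $\langle P(D_f)\delta_k,\delta_k\rangle=\int f\circ k\,d\nu$ for all $k\in\Gamma$. Since $P(D_f)$ is fixed by $\tau$, dominated convergence gives
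$$\int f\,d\nu=\lim_{n\to\mathcal U}\int f\circ\gamma_n\,d\nu=\int f\circ b\,d\nu .$$
So $\nu$ is $b$-invariant, a contradiction.

On $\mathcal P(\tau)$, the Cesàro means of $\tau$ converge pointwise in norm to a contractive projection onto $F$. Hence there is no contractive projection onto $\mathcal P(\tau)$ either.

Finally, by Proposition 5 the C\*-algebra $F$ embeds completely isometrically in $B(\ell^2(\Gamma))$. If it were injective, it would be the range of a contractive projection. ∎

### A three-dimensional obstruction

**Lemma 6.** *The space $E=\{x\in\mathbb C^4:x_1+x_2=x_3+x_4\}$, with the supremum norm, is not isometric to a JB\*-triple.*

*Proof.* The dual unit ball is the absolutely convex hull of the coordinate functionals $\varepsilon_1,\dots,\varepsilon_4$. The vector $(2,0,1,1)$ and its symmetric versions each attain their norm at only one coordinate. So the extreme points of the dual ball are exactly the four disjoint circles $\mathbb T\varepsilon_i$.

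A continuous one-parameter group of isometries preserves each circle. Each of its members therefore multiplies each $\varepsilon_i$ by a scalar. Up to scaling, the only linear relation among these functionals is $\varepsilon_1+\varepsilon_2=\varepsilon_3+\varepsilon_4$, so the four scalars coincide. Hence every hermitian operator on $E$ is scalar.

If $E$ were a JB\*-triple, polarization would make every operator $z\mapsto\{x,y,z\}$ scalar. For linearly independent $x,z$ we would get
$$\{x,x,z\}=\{z,x,x\}\in\mathbb Cz\cap\mathbb Cx=\{0\}.$$
The scalar operator $\{x,x,\cdot\}$ would then vanish. This contradicts $\|x^{[3]}\|=\|x\|^3$. ∎

### (ii) Separable C\*-algebras

Counterexamples on particular algebras appear in [BD1], and for lattice structure in [G1]. We construct one on the algebra $c$ of convergent sequences and then transfer it. Define the UCP map
$$\sigma(f)=\Big(f_1,f_2,f_3,f_4,\tfrac{f_1+f_2}2,\tfrac{f_3+f_4}2,f_5,f_6,f_7,\dots\Big).$$

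Suppose $\sigma f=\lambda f$ with $|\lambda|=1$. If $\lambda\neq1$, the first four coordinates vanish, and then all coordinates vanish. If $\lambda=1$, the remaining coordinates alternate between the two averages, and convergence forces these to agree. Thus $\mathcal P(\sigma)$ is isometric to $E$.

Let $A$ be an infinite-dimensional separable unital C\*-algebra. It contains pairwise orthogonal positive elements $a_1,a_2,\dots$ of norm one. Choose states with $\varphi_n(a_n)=1$. Then $\varphi_n(a_m)=0$ for $m\ne n$. By separability, after passing to a subsequence we may assume that $(\varphi_n)$ converges weak\*.

Writing $f_\infty=\lim_n f_n$, define $\iota:c\to A$ and $r:A\to c$ by
$$\iota(f)=f_\infty1+\sum_n(f_n-f_\infty)a_n,\qquad r(x)=(\varphi_n(x))_n .$$
The series converges in norm by orthogonality, and $\iota$ is positive because $\sum_{n\le m}a_n\le1$ for all $m$. Both maps are UCP since $c$ is commutative. Also $r\iota=\mathrm{id}$, so $\iota$ is isometric.

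Put $\tau=\iota\sigma r$. Its eigenvectors with nonzero eigenvalue lie in $\iota(c)$, and $\tau\iota=\iota\sigma$. Hence $\mathcal P(\tau)=\iota(\mathcal P(\sigma))$ is isometric to $E$. Apply Lemma 6. ∎

### (iii) Monoids that are not left reversible

Suppose $aS\cap bS=\emptyset$. Put $Y=S\setminus(aS\cup bS)$, which contains $1$, and let $\Omega=Y\sqcup\{p_1,p_2,p_3,p_4\}$. For $f\in\ell^\infty(\Omega)$, define $\hat f:S\to\mathbb C$ by
$$\hat f=f\ \text{ on }Y,\qquad \hat f=\tfrac{f(p_1)+f(p_2)}2\ \text{ on }aS,\qquad\hat f=\tfrac{f(p_3)+f(p_4)}2\ \text{ on }bS.$$
Set $T_sf(p_i)=f(p_i)$, and $T_sf(y)=\hat f(ys)$ for $y\in Y$. These maps are normal and UCP. Since $aS$ and $bS$ are right ideals, $\widehat{T_sf}(t)=\hat f(ts)$ for all $t\in S$. It follows that $T$ is a representation.

Let $f\in\mathcal P(T)$, and let $G$ be the compact group from Step 1 of Section 6. The continuous function $g\mapsto(gf)(1)$ takes the value $\hat f(s)$ at $\pi(s)$. It is constant on $\pi(aS)=\pi(a)\pi(S)$, which is dense in $G$. Hence $\hat f$ is constant.

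Conversely, if $\hat f$ is constant, then $f$ is fixed. So restriction to $\{p_1,\dots,p_4\}$ maps $\mathcal P(T)$ isometrically onto $E$. Apply Lemma 6. ∎
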